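# A short proof of the Keller–Perles covering theorem for complements of unions of convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Perles proved that the complement $S$ of $n$ convex sets in $\mathbb R^d$ can be covered by a bounded number of flats, so that each point lies in a flat whose dimension is the local dimension of $S$ at that point. They also proved that the minimal such cover is unique. We give a one-page proof of the full theorem, with the explicit bound $(d+1)^n$ on the number of flats.

## 1. The theorem

For $S\subseteq\mathbb R^d$, let $\operatorname{dm}(S)$ be the largest $k$ such that $S$ contains a $k$-simplex. The *local dimension* of $S$ at $p\in S$ is
$$\operatorname{dm}(S,p)=\min_{\varepsilon>0}\operatorname{dm}\bigl(S\cap B(p,\varepsilon)\bigr),$$
where $B(p,\varepsilon)$ is the open ball.

A flat (affine subspace) $L$ is *ordinary* for $S$ if $S\cap U=L\cap U\neq\emptyset$ for some open set $U$. An *exact cover* of $S$ is a finite family of flats such that every $p\in S$ lies in a member of dimension exactly $\operatorname{dm}(S,p)$.

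**Theorem 1.** *Let $K_1,\dots,K_n\subseteq\mathbb R^d$ be arbitrary convex sets, and let $S=\mathbb R^d\setminus\bigcup_i K_i$. Then $S$ has at most $(d+1)^n$ ordinary flats. They form an exact cover of $S$, and they belong to every exact cover of $S$. In particular, they form the unique inclusion-minimal exact cover.*

### Previous work

With an unspecified bound $g(n,d)$ in place of $(d+1)^n$, this is the main structure theorem of Keller and Perles [1, Theorem 1.6 and its restatement in §3.2]. Earlier, Lawrence and Morris [2] had bounded $|S|$ when $S$ is finite. They obtained $|S|\le (n-1)\binom{n}{\lfloor n/2\rfloor}^{d-1}$ when $S$ also affinely spans $\mathbb R^d$.

The proof in [1] is the only previous proof that I know of. It is a double induction on $d$ and $n$ that carries two statements at once: there are finitely many ordinary flats, and every point is a limit of points near which $S$ is a flat of the right dimension. It has three cases and repeatedly extracts subsequences. Its difficulty is that passing to a subflat can lower local dimensions and create new ordinary flats. The flats supplied by the induction must therefore be shown to be ordinary in the original space.

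### What is new

We remove this difficulty by relaxing an equality to an inequality. A *weak cover* of $S$ is a finite family of flats such that every $p\in S$ lies in a member of dimension **at most** $\operatorname{dm}(S,p)$. We say that such a member *serves* $p$. The theorem then splits into two independent steps.

1. A flat that serves $p$ for a subset of $S$ also serves $p$ for $S$. So a weak cover can be built by a single induction on $d$, in which ordinary flats never appear.
2. For any set at all that has a weak cover, the ordinary flats belong to that cover and form an exact cover. This step uses no induction and no hypothesis of convexity.

This decomposition and the bound $(d+1)^n$ are new. Two ideas are kept from [1]: sorting points by the sets that they touch, and reflecting a ball through a point of $S$. No result of [1] or [2] is used.

We need only three textbook facts (for the first two, see [3, §6]):

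- A convex set that lies in no hyperplane contains an open ball.
- A convex set has the same interior as its closure.
- Finitely many proper subflats of a flat $L$ cannot cover a nonempty relatively open subset of $L$.

Section 2 is the whole proof. Section 3 is a supplement on isolated points.

## 2. The proof

**Lemma 2.** *The complement $S$ of the union of $n\ge0$ convex sets $K_1,\dots,K_n\subseteq\mathbb R^d$ has a weak cover with at most $(d+1)^n$ members.*

*Proof.* We use induction on $d$. For $d=0$, take the single flat $\mathbb R^0$. Let $d\geq1$. Define the *type* of $p\in S$ to be $T(p)=\{i: p\in\operatorname{cl}K_i\}$. The other sets $K_i$ miss a neighbourhood of $p$, so
$$S\ \text{ coincides with }\ \mathbb R^d\setminus\bigcup_{i\in T(p)}K_i\ \text{ near } p. \tag{1}$$
Since $\sum_{T\subseteq\{1,\dots,n\}}d^{|T|}=(d+1)^n$, it suffices to serve all points of a given type $T$ with at most $d^{|T|}$ flats. These points lie in the convex set $C_T=\bigcap_{i\in T}\operatorname{cl}K_i$, where $C_\emptyset=\mathbb R^d$.

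*Suppose that $C_T$ lies in a hyperplane $H$.* By induction, applied in $H$ to the sets $K_i\cap H$ with $i\in T$, the set $S'=H\setminus\bigcup_{i\in T}K_i$ has a weak cover with at most $d^{|T|}$ members. Every $p$ of type $T$ lies in $S'$, and $\operatorname{dm}(S',p)\le\operatorname{dm}(S,p)$ by (1). So one of these flats serves $p$ for $S$.

*Otherwise, $C_T$ contains an open ball $B$.* Then $B\subseteq\operatorname{int}\operatorname{cl}K_i\subseteq K_i$ for all $i\in T$. Let $p$ have type $T$. For $t>0$, the reflected ball $p+t(p-B)$ misses every $K_i$ with $i\in T$, since otherwise $p$ would lie on a segment joining two points of $K_i$. These balls shrink to $p$ as $t\to0$, so by (1) they lie in $S$ for small $t$. Hence $\operatorname{dm}(S,p)=d$, and the single flat $\mathbb R^d$ serves all points of type $T$. ∎

**Lemma 3.** *Let $S$ be any subset of $\mathbb R^d$, and let $\mathcal F$ be a weak cover of $S$. Then the ordinary flats of $S$ belong to $\mathcal F$ and form an exact cover of $S$.*

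*Proof.* Both assertions follow from one claim.

> **Claim.** Let $U$ be an open set meeting $S$, let $k=\operatorname{dm}(S\cap U)$, and let $\Delta\subseteq S\cap U$ be a $k$-simplex. Then $L=\operatorname{aff}\Delta$ belongs to $\mathcal F$ and is ordinary.

Let $Z$ be the union of the members of $\mathcal F\setminus\{L\}$ of dimension at most $k$. None of them contains $L$, so the relative interior of $\Delta$ has a point $q\notin Z$.

Every $x\in S\cap U$ has $\operatorname{dm}(S,x)\le k$. So if $x\notin Z$, the member of $\mathcal F$ that serves $x$ can only be $L$. Taking $x=q$ shows that $L\in\mathcal F$. As $Z$ is closed, a small open ball $V$ about $q$ satisfies $V\subseteq U\setminus Z$ and $L\cap V\subseteq\Delta$. Then
$$S\cap V\subseteq L\cap V\subseteq\Delta\cap V\subseteq S\cap V,$$
so $L$ is ordinary. This proves the claim.

Now let $L$ be any ordinary flat, say $S\cap U=L\cap U\ne\emptyset$ with $U$ open. A simplex of largest dimension in $S\cap U$ spans $L$, so $L\in\mathcal F$ by the claim.

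Finally, let $p\in S$. Choose an open ball $U$ about $p$ so small that $\operatorname{dm}(S\cap U)=\operatorname{dm}(S,p)$ and that $U$ misses every member of $\mathcal F$ not containing $p$. The claim gives an ordinary flat of dimension $\operatorname{dm}(S,p)$ that belongs to $\mathcal F$ and meets $U$. By the choice of $U$, it contains $p$. ∎

*Proof of Theorem 1.* Apply Lemma 3 to the cover from Lemma 2. This shows that there are at most $(d+1)^n$ ordinary flats and that they form an exact cover. Every exact cover is a weak cover, so by Lemma 3 it contains all of them. ∎

## 3. Supplement: isolated points

Nothing in this section is needed for Theorem 1. We keep the notation of Lemma 2.

Keller and Perles also study the isolated points of $S$, which they call *encapsulated*. For $n>3$ and $d\ge2$ they show that there are at most $2\,n!\,d^{n-2}$ of them [1, Theorem 1.3]. The induction of Lemma 2 replaces the factor $2\,n!$ by $\binom n2$.

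**Proposition 4.** *For $d\ge1$, the set $S$ has at most $\binom n2d^{\,n-2}$ isolated points.*

*Proof.* Let $d=1$. An isolated point equals both $\sup K_i$ and $\inf K_j$, for some $K_i$ entirely to its left and some $K_j$ entirely to its right. The pair $\{i,j\}$ determines the point.

Let $d\ge2$, and let $p$ be an isolated point of type $T$. Since $\operatorname{dm}(S,p)=0<d$, the type $T$ falls under the first case in the proof of Lemma 2. By (1), $p$ is isolated in the corresponding set $S'\subseteq H$. By induction, the number of isolated points is at most
$$\sum_{T}\binom{|T|}{2}(d-1)^{|T|-2}=\binom n2d^{\,n-2}.\qquad∎$$

For three sets, Keller and Perles found the exact maximum. We include a short proof. The upper bound is a condensed form of their argument. The construction uses their three sectors, but an explicit formula replaces their extension lemma, whose proof uses Zorn's lemma.

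**Theorem 5** ([1, Theorem 1.2]). *Let $n=3$ and $f(d)=\lfloor 3d/2\rfloor+1$. Then $S$ has at most $f(d)$ isolated points, and equality forces $K_1,K_2,K_3$ to be pairwise disjoint. Moreover, the three sets can be chosen so that $|S|=f(d)$.*

*Proof of the upper bound and the equality case.* We use induction on $d$. The case $d=0$ is trivial. For $d=1$, any $m$ isolated points cut the line into $m+1$ open intervals. If $m\ge1$, each interval contains a nonempty $K_i$, and both assertions follow.

Let $d\ge2$. Let $X$ be the set of isolated points of type $\{1,2,3\}$, and let $Y$ be the set of the other isolated points. By (1) and Proposition 4, the type of each $p\in Y$ is a pair $\{i,j\}$, and each pair occurs at most once. For such a pair we have $K_i\cap K_j=\emptyset$, since a common point $b$ would give $p+t(p-b)\in S$ for all small $t>0$. Thus $|Y|\le3$, and $|Y|=3$ forces pairwise disjointness.

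If $X$ lies in a $(d-2)$-flat, induction in that flat gives $|X|+|Y|\le f(d-2)+3=f(d)$, and equality requires $|Y|=3$.

Otherwise $\dim\operatorname{aff}X\geq d-1$. For every isolated point $p$, the set $X\cup\{p\}$ lies in $C_{T(p)}$, which lies in a hyperplane, as in Proposition 4. So $\operatorname{aff}X$ is a hyperplane containing all the isolated points. By induction there are at most $f(d-1)<f(d)$ of them.

*Construction.* Take indices modulo 3, and write $\succ$ for the strict lexicographic order. Along with the sets $K_j$, we construct affine bijections $\varphi_j:\mathbb R^d\to\mathbb R^d$ such that
$$\varphi_j\succ0\succ\varphi_{j+1}\quad\text{on }K_j .$$
For $d=0$, take three empty sets. For $d=1$, take the sets $(-\infty,0)$, $(0,1)$, $(1,\infty)$ and the maps $-y$, $y$, $y-1$.

To pass from $d$ to $d+2$, write $\mathbb R^{d+2}=\mathbb C\times\mathbb R^d$ and $\omega=e^{2\pi \mathrm i/3}$. Define the affine bijections
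$$\psi_j(z,y)=\bigl(\operatorname{Im}(\omega^{-j}z),\ \varphi_j(y),\ \operatorname{Re}(\omega^{-j}z)-1\bigr).$$
The set $D_j=\{\psi_j\succ0\succ\psi_{j+1}\}$ is convex and contains $\{0\}\times K_j$. On $D_j$, the coordinate $z$ lies in the closed $120^\circ$ sector between $\omega^j$ and $\omega^{j+1}$. Since $0$ is an extreme point of this sector, the set
$$K_j'=\{(z,y)\in D_j: z\ne0\}\ \cup\ \bigl(\{0\}\times K_j\bigr)$$
is convex. Also $\psi_j\succ0\succ\psi_{j+1}$ on $K_j'$, as required. We count the points $(z,y)$ outside $K_1'\cup K_2'\cup K_3'$.

- If $z$ is interior to one of the three sectors, then $(z,y)$ is covered.
- If $z=t\omega^j$ with $t>0$, then $\psi_{j-1}\succ0\succ\psi_{j+1}$ at $(z,y)$. So the point lies in $K_j'$ if $\psi_j\succ0$, in $K_{j-1}'$ if $\psi_j\prec0$, and in none of the sets if $\psi_j=0$. The map $\psi_j$ has exactly one zero, and there $z=\omega^j$. This gives three uncovered points in all.
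- The uncovered points with $z=0$ are those of $\{0\}\times S$.

Thus exactly $f(d)+3=f(d+2)$ points are uncovered. ∎

## References

[1] C. Keller and M. A. Perles, *Complements of finite unions of convex sets*, Proc. SoCG 2026, LIPIcs 367, Article 61; arXiv:2508.19413. Theorem and section numbers refer to the arXiv version of August 2025.

[2] J. Lawrence and W. D. Morris Jr., *Finite sets as complements of finite unions of convex sets*, Discrete Comput. Geom. 42 (2009), 206–218.

[3] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
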